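\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\acal}{{\mathcal A}}
\newcommand{\bcal}{{\mathcal B}}
\newcommand{\ccal}{{\mathcal C}}
\newcommand{\dcal}{{\mathcal D}}
\newcommand{\hcal}{{\mathcal H}}
\newcommand{\setm}{\setminus}
\newcommand{\empt}{\emptyset}
\newcommand{\subs}{\subset}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\parttitle}[1]{\bigskip\begin{center}\sc #1\end{center}\nopagebreak}

\subjclass[2020]{03E05, 05C15, 05C65}
\keywords{property B, chromatic number, almost disjoint, forbidden intersection}
\title[Prescribed intersection sizes]
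{Colorings of almost disjoint set-systems with prescribed intersection sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $L\subs\omega$, an {\em $L$-system} is a family $\acal$ of
countably infinite sets such that $|A\cap A'|\in L$ for distinct
$A,A'\in\acal$. We put
$$\chi(L)=\sup\{\chi(\acal):\acal\text{ is an $L$-system}\},$$
and write $\chi(L)=\infty$ if these chromatic numbers are unbounded.
Two questions published by Erd\H os in 1987 concern the effect of
forbidding the intersection size $1$ or $2$. We decide, for every $L$,
whether all $L$-systems have property B. Our results include the
following.

\begin{itemize}
\item $\chi(L)=2$ if $L$ is finite or $\{0,1\}\not\subs L$, and
$\chi(L)\ge\omega$ in all other cases.

\item If $\chi(L)>\omega$ then, for some fixed $h$, every natural
number is a signed sum of at most $h$ elements of $L$. Thus, for
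instance, $\chi(\{0,1,2,4,8,\dots\})=\omega$.

\item $\chi(L)=\infty$ if $L\supset\{0,1\}$ is infinite and has
bounded gaps, and also if $L=\{\binom nr:n<\omega\}$ for some $r\ge1$.

\item Under GCH, the first statement remains true for systems of
infinite sets of arbitrary cardinalities.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

A function $f$ {\em splits} a set $A$ if it takes at least two values on
$A\cap\dom(f)$. The {\em chromatic number} $\chi(\acal)$ of a
set-system $\acal$ is the least cardinal $\theta$ such that some
$f:\cup\acal\to\theta$ splits every member of $\acal$. If
$\chi(\acal)\le2$ then $\acal$ is said to have {\em property B}. A
set-system is {\em almost disjoint} if any two of its members have
finite intersection.

In 1937 Miller \cite{M} proved that a system of countably infinite
sets has property B if the sizes of its pairwise intersections have a
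finite bound, and that almost disjointness alone is not enough. Elekes
and Hoffmann \cite{EH} later found almost disjoint systems of
arbitrarily large chromatic number.

Between these two extremes one may forbid only certain intersection
sizes. For systems of finite sets, forbidding the size $1$ yields
property B, see \cite{EL}. Erd\H os \cite{E}, who credited Komj\'ath,
asked whether this is also true for almost disjoint systems of
countably infinite sets. He also asked whether forbidding the size $2$
puts any bound on the chromatic number of a system of countably
infinite sets. These are Problems 602 and 603 in \cite{B}, and both were
answered in 2026. The first answer is positive. It was obtained as a
machine-generated formal proof, of which Le\'on \cite{L} gives an
account. The second answer is negative: by the Erd\H os--Rado theorem,
the sets $[H]^2$ for $H\in[\kappa]^\omega$ form a highly chromatic system
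if $\kappa$ is large. This system is not almost disjoint.

All these results are instances of one problem: what do the permitted
intersection sizes tell us about the chromatic number?

\begin{definition}
Let $L\subs\omega$. A family $\acal$ of countably infinite sets is an
{\em $L$-system} if $|A\cap A'|\in L$ for any two distinct
$A,A'\in\acal$. We set
$$\chi(L)=\sup\{\chi(\acal):\acal\text{ is an $L$-system}\},$$
with $\chi(L)=\infty$ if no cardinal is an upper bound.
\end{definition}

Clearly $\chi(L)\ge2$, and $\chi(L)$ is increasing in $L$. In this
notation the earlier results on almost disjoint systems read as follows.

\begin{proposition}\label{pr:known}
\leavevmode
\begin{enumerate}[$(1)$]
\item {\rm(\cite{M})} $\chi(L)=2$ if $L$ is finite.
\item {\rm(\cite{L})} $\chi(L)=2$ if $1\notin L$.
\item {\rm(\cite{EH})} $\chi(\omega)=\infty$.
\end{enumerate}
\end{proposition}

We take up the problem in three parts:

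\smallskip
\noindent Part I. Finitely many colors,

\smallskip
\noindent Part II. Infinitely many colors,

\smallskip
\noindent Part III. Sets of arbitrary cardinality.
\smallskip

Part I settles the problem for property B. By theorem \ref{tm:main},
our main result,
$$\chi(L)=2\iff\chi(L)<\omega\iff
L\text{ is finite or }\{0,1\}\not\subs L.$$
So there is exactly one more restriction that forces property B,
namely $0\notin L$. Once $0$ and $1$ are permitted, Miller's
theorem cannot be extended to any infinite set of sizes, however thin.
The examples showing this are obtained by iterating a lifting
procedure. Its single step goes back to Descartes \cite{De}, and we use
it in the form in which Hajnal, Juh\'asz, Soukup and Szentmikl\'ossy
\cite[Section 6]{HJSS} applied it to conflict free colorings.

In Part II it turns out that thinness does matter if infinitely many
colors are available, and so does arithmetic structure. By theorem
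\ref{tm:basis}, if $\chi(L)>\omega$ then there is an $N<\omega$ such that
every $m<\omega$ is a signed sum of $2^N-1$ elements of $L$, and
$$|L\cap[0,m]|\ge(m+1)^{1/N}.$$
In the other direction, $\chi(L)=\infty$ for every infinite
$L\supset\{0,1\}$ with bounded gaps, and for certain sets $L$ of
polynomial growth of any given degree. In particular, for finite
$F\subs\omega$,
\[
\chi(\omega\setm F)=
\begin{cases}
2&\text{if }F\cap\{0,1\}\ne\empt,\\
\infty&\text{otherwise.}
\end{cases}
\]
The conditions on the gaps and on the growth are both best possible.
However, we do not have an exact description of the sets $L$ with
$\chi(L)=\omega$.

Parts I and II are in ZFC. In Part III we admit uncountable members.
This only affects the case $1\notin L$, where the proof in \cite{L}
depends on countability. Theorem \ref{tm:gch} removes that restriction
under a consequence of GCH. We do not know whether it can be removed in
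ZFC. Each Part ends with the questions it leaves open.

Our notation is standard, and $\subs$ allows equality. A {\em
$\Delta$-system with kernel $K$} is a family of supersets of $K$ any two
of which intersect in exactly $K$. We shall use the Erd\H os--Rado
theorem \cite{ER} in the form
$$\beth_{r-1}(\theta)^+\to(\omega)^r_\theta
\qquad(\theta\ge\omega,\ 1\le r<\omega),$$
where $\beth_0(\theta)=\theta$ and
$\beth_{n+1}(\theta)=2^{\beth_n(\theta)}$.

\parttitle{Part I. Finitely many colors}

\section{Upper bounds}

A system of pairwise intersecting sets need not have property B, as is
shown by a triangle, or by a non-principal ultrafilter on $\omega$. For
almost disjoint systems of infinite sets the situation is different.

\begin{theorem}\label{tm:int}
Let $\acal$ be a system of infinite sets, of arbitrary cardinalities,
any two of which have finite and non-empty intersection. Then $\acal$
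has property B.
\end{theorem}

\begin{proof}
Assume that it does not. Then
\begin{itemize}
\item[$(*)$] every set that meets all members of $\acal$ includes a
member of $\acal$.
\end{itemize}
Note also that a set covered by finitely many members of $\acal$ and
finitely many further points can include no member other than these.

Fix $C\in\acal$ and distinct points $p,q\in C$. By recursion on
$n<\omega$ we choose $B_n\in\acal$, then $D_n\in\acal$, and then
$d_n\in D_n$, in such a way that
\begin{enumerate}[(i)]
\item $B_n$ is disjoint from
$$R_n=\{p,q\}\cup\bigcup_{k<n}(B_k\cap C)\cup\bigcup_{k<n}(D_k\setm\{d_k\}),$$
\item $D_n$ is disjoint from
$$S_n=\{p,q\}\cup\bigcup_{k\le n}(B_k\setm C)\cup\{d_k:k<n\},$$
\item $d_n\notin C\cup\bigcup_{k<n}D_k$.
\end{enumerate}

Let us check that this can be done. Every $B_k$ and $D_k$ chosen omits
$p$, so it differs from $C$. The set $R_n$ is covered by
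$C,D_0,\dots,D_{n-1}$. It meets $C$ in a finite set, and by (ii) and (iii)
it omits $d_k$ for $k<n$. Thus it includes no member of $\acal$, and
$(*)$ gives us $B_n$. The set $S_n$ is covered by $B_0,\dots,B_n$ and a
finite set, and it misses the non-empty set $B_k\cap C$ for each
$k\le n$. So $(*)$ gives us $D_n$ as well. Finally, $D_n$ differs from
$C,D_0,\dots,D_{n-1}$ by (ii), hence $d_n$ exists.

Put $R=\bigcup_{n<\omega}(D_n\setm\{d_n\})$. Then $p,q\notin R$, and for
all $k$ we have
\begin{equation}\label{eq:R}
R\cap B_k\subs C,
\end{equation}
by (i) for the terms with $n<k$ and by (ii) for those with $n\ge k$.

A member of $\acal$ that misses $R$ must still meet every $D_n$, so it
contains all the distinct points $d_n$. Hence there is at most one such
member. If there is one, let $w$ be a point that it shares with $C$;
otherwise let $w=p$. Then $R\cup\{w\}$ meets all members of $\acal$, so
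it includes some $A\in\acal$. By (\ref{eq:R}), $A$ meets each of the
sets $B_k\cap C$, and these are pairwise disjoint by (i). Thus $A\cap C$
is infinite, that is, $A=C$. But one of $p$ and $q$ is not in
$R\cup\{w\}$, a contradiction.
\end{proof}

\section{Lower bounds}

We shall need monochromatic sets whose color has been named in advance.

\begin{definition}
Let $\theta\ge1$ be a cardinal. A {\em $\theta$-trap} is an indexed
family $\langle E_i:i\in I\rangle$ of non-empty sets, with a labeling
$\gamma:I\to\theta$, such that for every
$f:\bigcup_{i\in I}E_i\to\theta$ there is an $i\in I$ with
$f[E_i]=\{\gamma(i)\}$. The trap is {\em linear of width $b$} if
$|E_i|=b$ for all $i$ and $|E_i\cap E_j|\le1$ for $i\ne j$.
\end{definition}

Trivially, $I=\theta$, $E_i=\{0\}$ and $\gamma(i)=i$ define a linear
$\theta$-trap of width $1$. All the examples of this section will be
lifted from this one. As in \cite{De} and \cite[Lemma 6.3]{HJSS}, we
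attach pairwise disjoint old sets to the members of a given system in
all possible ways, using a new copy of the system each time.

\begin{lemma}\label{lm:lift}
Let $1\le N\le\omega$, let $b_n$ be a positive integer for $n<N$, and put
$\ell_k=\sum_{n<k}b_n$. Assume that $\theta$ is finite or the $b_n$ are
bounded, and that for each $n<N$ there is a linear $\theta$-trap of
width $b_n$. Then there is a $\theta$-trap $\langle A_j:j\in J\rangle$
such that $|A_j|=\sum_{n<N}b_n$ for all $j$ and
$$|A_j\cap A_{j'}|\in\{1\}\cup\{\ell_k:k<N\}\quad\text{for }j\ne j'.$$
\end{lemma}

\begin{proof}
For each $b\in\{b_n:n<N\}$ fix a linear $\theta$-trap
$\langle E^b_i:i\in I_b\rangle$ of width $b$, with labeling $\gamma_b$ and
union $V_b$. Let $\lambda$ be an infinite cardinal with
$|I_b|\le\lambda$ for all $b$.

We build a tree $T$ in $\lambda^+$ stages. Every node $t$ of height $n$
will carry a set $H(t)$ of size $\ell_n$. We start with the root, which
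carries $\empt$. A {\em request} at stage $\alpha<\lambda^+$ is a pair
$\langle b,h\rangle$, where $h$ maps $I_b$ into the part of $T$ that is
present at the start of this stage, and
\begin{itemize}
\item the height $n$ of any $h(i)$ satisfies $n<N$ and $b_n\le b$,
\item $H(h(i))\cap H(h(j))=\empt$ for $i\ne j$.
\end{itemize}
For each request at stage $\alpha$ we take a copy of $V_b$ consisting of
entirely new points, and call it a {\em site}. Then, for each
$i\in I_b$, we give the node $h(i)$ a new immediate successor $t$,
belonging to this site and labeled $\gamma_b(i)$. If $h(i)$ has height
$n$, we choose a $b_n$-element subset $B(t)$ of the copy of $E^b_i$ and
put
$$H(t)=H(h(i))\cup B(t).$$
Note that a request remains a request at all later stages, and so it
receives $\lambda^+$ sites.

Write $t^-$ for the immediate predecessor of $t$. Along a branch, the
sites are created at strictly increasing stages. Moreover, if $t\ne t'$
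belong to the same site then
\begin{equation}\label{eq:site}
|B(t)\cap B(t')|\le1\quad\text{and}\quad H(t^-)\cap H(t'^-)=\empt.
\end{equation}

Let $J$ be the set of all branches $j=\langle t_0,t_1,\dots\rangle$,
where $t_0$ is the root, that have a node of each finite height
$n\le N$. We put $A_j=\bigcup_nH(t_n)$ and give $j$ the label of $t_1$.
Clearly $A_j$ has the required size.

\begin{claim}
$|A_j\cap A_{j'}|\in\{1\}\cup\{\ell_k:k<N\}$ for $j\ne j'$.
\end{claim}

Let $t_k$ be the last common node of $j=\langle t_n\rangle$ and
$j'=\langle t'_n\rangle$. If $A_j\cap A_{j'}=H(t_k)$ then we are done.
Otherwise there is a point $x\in B(t_m)\cap B(t'_n)$ with $m,n>k$. The
distinct nodes $t_m$ and $t'_n$ then belong to the same site. Let
$y\in B(t_u)\cap B(t'_v)$ be any common point of $A_j$ and $A_{j'}$. If
its site was created before that of $x$, then $u<m$ and $v<n$, hence
$y\in H(t_m^-)\cap H(t_n'^-)$, contrary to (\ref{eq:site}). In
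particular $H(t_k)=\empt$. So the roles of $x$ and $y$ may be
interchanged, and their sites were created at the same stage. Thus
$u=m$ and $v=n$, and $y=x$ by (\ref{eq:site}). So
$|A_j\cap A_{j'}|=1$.

\begin{claim}
$\langle A_j:j\in J\rangle$ is a $\theta$-trap.
\end{claim}

Assume that $f$ is a counterexample, and extend it arbitrarily to all
the sites. For $c<\theta$, say that a node $t$ is {\em $c$-colored} if
$f[H(t)]\subs\{c\}$ and all nodes $s\le t$ other than the root have
label $c$. The root is $c$-colored for every $c$, but no branch in $J$
consists of $c$-colored nodes. Call a $c$-colored node of height less
than $N$ {\em $c$-poor} if its $c$-colored immediate successors belong
to at most $\lambda$ sites.

For every $c$ and every set $U$ with $|U|\le\lambda$ there is a $c$-poor
node $t$ with $H(t)\cap U=\empt$. Indeed, at most $\lambda$ sites meet
$U$. So otherwise we could start from the root and always pass to a
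$c$-colored immediate successor whose site misses $U$, obtaining a
branch of $c$-colored nodes.

By recursion we thus find, for each $c$, a sequence of $\lambda^+$
many $c$-poor nodes whose sets $H(t)$ are pairwise disjoint. (The root
may occur repeatedly.) Thinning out, we may assume that all of them have
the same height $n(c)$. Since $\theta$ is finite or the $b_n$ are
bounded,
$$b=\max\{b_{n(c)}:c<\theta\}$$
exists. For $i\in I_b$ let $h(i)$ be a term of the sequence chosen for
$c=\gamma_b(i)$, where no place in a sequence is used twice. Nodes chosen
for different colors also carry disjoint sets. So $\langle b,h\rangle$
is a request from some stage on.

In each of the $\lambda^+$ sites of this request there is an $i\in I_b$
such that $f$ is constantly $\gamma_b(i)$ on the copy of $E^b_i$. The
corresponding successor of $h(i)$ is then $\gamma_b(i)$-colored. As
$|I_b|\le\lambda$, the same $i$ occurs for $\lambda^+$ sites. But $h(i)$
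is $\gamma_b(i)$-poor, a contradiction.
\end{proof}

\begin{corollary}\label{cor:trap}
For every $\theta\ge1$ there are linear $\theta$-traps of every finite
width $b\ge1$.
\end{corollary}

\begin{proof}
We have one of width $1$. To pass from $b$ to $b+1$, apply lemma
\ref{lm:lift} with $N=2$, $b_0=1$ and $b_1=b$.
\end{proof}

If $\ell_0<\ell_1<\cdots$ enumerates an infinite set $L\subs\omega$, we
call the numbers $\ell_{n+1}-\ell_n$ the {\em gaps} of $L$.

\begin{theorem}\label{tm:lb}
Let $L\supset\{0,1\}$ be infinite. If $\theta$ is finite, or if the gaps
of $L$ are bounded, then there is an $L$-system $\acal$ with
$\chi(\acal)>\theta$.
\end{theorem}

\begin{proof}
By corollary \ref{cor:trap}, lemma \ref{lm:lift} applies with $N=\omega$
and with the gaps of $L$ as the numbers $b_n$.
\end{proof}

\begin{theorem}\label{tm:main}
Let $L\subs\omega$. If $L$ is finite, or $0\notin L$, or $1\notin L$,
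then $\chi(L)=2$. In every other case there is an $L$-system of infinite
chromatic number.
\end{theorem}

\begin{proof}
The first statement follows from proposition \ref{pr:known} and theorem
\ref{tm:int}. For the second, take the systems given by theorem
\ref{tm:lb} for all finite $\theta$ on pairwise disjoint underlying sets.
Their union is an $L$-system because $0\in L$.
\end{proof}

Our examples have large underlying sets.

\begin{problem}
For which $L$ does every $L$-system $\acal\subs[\omega]^\omega$ have
property B?
\end{problem}

\parttitle{Part II. Infinitely many colors}

\section{Sets $L$ with $\chi(L)=\omega$}

The next theorem does not require almost disjointness.

\begin{theorem}\label{tm:basis}
Let $\acal$ be a system of countably infinite sets with
$\chi(\acal)>\omega$. Let $L$ be the set of the sizes of the finite
kernels of uncountable $\Delta$-systems $\dcal\subs\acal$. Then
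$0,1\in L$, and there is a positive integer $N$ such that for every
$m<\omega$
\begin{enumerate}[$(1)$]
\item $m$ is a sum of $2^N-1$ terms of the form $\pm\ell$ with
$\ell\in L\cap[0,m]$,
\item $|L\cap[0,m]|^N\ge m+1$.
\end{enumerate}
If $|\cup\acal|\le\omega_r$ with $r<\omega$, then we may take $N\le r$.
\end{theorem}

We use chains of closed sets, as in \cite{M} and \cite[Section 4]{HJSS},
and arrange them in a tree following Davies \cite{Da}. In those
coloring arguments the relevant traces have bounded size. Here we only
know that their sizes lie in $L$.

Suppose that a countable set $g(K)\subs X$ is assigned to each finite
$K\subs X$, and that $g(\empt)=\empt$. Call $Y\subs X$ {\em closed} if
$g(K)\subs Y$ for all finite $K\subs Y$. The empty set is closed, and so
is any intersection of closed sets.

\begin{lemma}\label{lm:dav}
Every closed set $Y$ has a well-ordered partition into countable sets,
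called layers, such that to each layer $Z$ there belong $N(Z)<\omega$ and
closed sets $Y_1(Z),\dots,Y_{N(Z)}(Z)$ with the following properties.
\begin{enumerate}[(a)]
\item $\bigcup_iY_i(Z)$ is the union of the layers that precede $Z$.
\item If $Z$ precedes $Z'$ then $Z\cup Y_i(Z)\subs Y_i(Z')$ for some
$i\le\min(N(Z),N(Z'))$.
\item If $|Y|\le\omega_r$ with $r<\omega$, then $N(Z)\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|Y|$. A non-empty countable $Y$ is a single layer,
with $N(Y)=0$. If $\mu=|Y|>\omega$, write $Y$ as the union of a continuous
increasing chain $\langle W_\alpha:\alpha<\mu\rangle$ of closed sets of
size less than $\mu$, with $W_0=\empt$. Apply the inductive hypothesis
to each $W_{\alpha+1}$. The layers of $Y$ are the non-empty sets
$Z\setm W_\alpha$, where $Z$ is a layer of $W_{\alpha+1}$, ordered first
by $\alpha$ and then by $Z$. To $Z\setm W_\alpha$ we assign the sequence
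$$W_\alpha,\,Y_1(Z),\dots,Y_{N(Z)}(Z).$$
Then (a) and (c) are immediate. For two layers with different $\alpha$,
(b) holds with $i=1$, and for two with the same $\alpha$ it is inherited
from $W_{\alpha+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:basis}]
Let $X=\cup\acal$. For each finite $K\subs X$ fix a maximal
$\Delta$-system $\dcal(K)\subs\acal$ with kernel $K$. Put
$g(K)=\cup\dcal(K)$ if $\dcal(K)$ is countable, and $g(K)=\empt$
otherwise.

If $\dcal(\empt)$ were countable, then the countable set $g(\empt)$ would
meet every member of $\acal$. Coloring it injectively with positive
integers, and all other points with $0$, we would get
$\chi(\acal)\le\omega$. So $0\in L$ and $g(\empt)=\empt$.

\begin{claim}\label{cl:trace}
If $Y$ is closed, $A\in\acal$, and $K=A\cap Y$ is finite, then $|K|\in L$.
\end{claim}

Otherwise $\dcal(K)$ is countable, so all its members are subsets of
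$Y$. Then $A\notin\dcal(K)$ and $A\cap D=K$ for each $D\in\dcal(K)$,
contradicting maximality.

\smallskip

Apply lemma \ref{lm:dav} to $X$ and fix an injection $e_Z:Z\to\omega$
for each layer $Z$. Give $x\in Z$ the color
$\langle N(Z),e_Z(x)\rangle$. Some $A\in\acal$ is monochromatic. It has
at most one point in each layer, and $N(Z)$ has the same value $N$ on
all the layers that meet it. Let $a_0,a_1,\dots$ be the first $\omega$
points of $A$ in the order of their layers $Z_0,Z_1,\dots$, and put
$$K_{m,i}=A\cap Y_i(Z_m)\qquad(m<\omega,\ 1\le i\le N).$$
By (a),
$$K_{m,1}\cup\dots\cup K_{m,N}=\{a_0,\dots,a_{m-1}\}.$$
By claim \ref{cl:trace}, $|\bigcap_{i\in I}K_{m,i}|\in L\cap[0,m]$ for
every non-empty $I\subs\{1,\dots,N\}$. The case $m=1$ shows that $N\ge1$
and $1\in L$, and the inclusion-exclusion formula gives (1).

If $k<k'$ then, by (b), $K_{k,i}\cup\{a_k\}\subs K_{k',i}$ for some $i$,
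while $a_k\notin K_{k,i}$. Hence the $m+1$ vectors
$\langle|K_{k,1}|,\dots,|K_{k,N}|\rangle$, $k\le m$, are distinct. Their
coordinates lie in $L\cap[0,m]$, which proves (2). The last statement
follows from (c).
\end{proof}

\begin{corollary}\label{cor:omega}
Let $L\supset\{0,1\}$ be infinite, with increasing enumeration
$\langle\ell_n:n<\omega\rangle$. Either of the following conditions
implies $\chi(L)=\omega$.
\begin{enumerate}[$(1)$]
\item $\ell_n$ is not bounded by any polynomial in $n$.
\item Every power of $2$ divides all but finitely many elements of $L$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\chi(L)\ge\omega$ by theorem \ref{tm:main}. Assume that some
$L$-system is uncountably chromatic. Its kernel sizes belong to $L$, so
the conclusions of theorem \ref{tm:basis} hold for $L$ and some $N$.
Taking $m=\ell_n$ we get $\ell_n<(n+1)^N$, hence (1) fails. Under (2),
$L$ is a countable compact subset of the ring $\mathbb Z_2$ of $2$-adic
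integers. So is the set of all signed sums of $2^N-1$ of its elements.
This set cannot include $\omega$, which is dense in the uncountable space
$\mathbb Z_2$. Hence (2) fails as well.
\end{proof}

\section{Sets $L$ with $\chi(L)=\infty$}

Theorems \ref{tm:lb} and \ref{tm:main} immediately give the following
result, which includes the almost disjoint version of the second
question of Erd\H os.

\begin{corollary}\label{cor:gaps}
If $L\supset\{0,1\}$ is infinite and has bounded gaps then
$\chi(L)=\infty$. In particular, for finite $F\subs\omega$ we have
$\chi(\omega\setm F)=2$ if $F$ meets $\{0,1\}$, and
$\chi(\omega\setm F)=\infty$ otherwise.
\end{corollary}

No weaker bound on the gaps would do here. Indeed, if positive integers
$u_n$ tend to infinity, however slowly, then there is a set $L$ as in
corollary \ref{cor:omega}(2) with $\ell_{n+1}-\ell_n\le u_n$ for all $n$.

Next we show that condition (1) of corollary \ref{cor:omega} is sharp as
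well. For this we need an almost disjoint form of the Erd\H os--Rado
theorem. Its case $r=1$ is the theorem of Elekes and Hoffmann
\cite{EH}.

\begin{lemma}\label{lm:ram}
Let $\theta\ge\omega$, $1\le r<\omega$, $\lambda=\sup_n\beth_n(\theta)$ and
$\kappa=\lambda^+$. There is an almost disjoint $\hcal\subs[\kappa]^\omega$
that contains a homogeneous set for every $f:[\kappa]^r\to\theta$.
\end{lemma}

\begin{proof}
As $\lambda$ is a strong limit cardinal of cofinality $\omega$, we have
$\lambda^\omega=2^\lambda$. By a {\em ladder} on $\delta<\kappa$ we mean a
cofinal subset of $\delta$ of order type $\omega$. Call
$g:[\delta]^r\to\theta$ {\em rich} if there is an almost disjoint family
of $2^\lambda$ many $g$-homogeneous ladders on $\delta$.

For fixed $\delta$, list the rich functions on $[\delta]^r$ in order type
at most $2^\lambda$. For each of them in turn choose a homogeneous ladder
that is almost disjoint from those chosen earlier. This is possible
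because a countable set has infinite intersection with at most
$2^\omega<\lambda$ members of an almost disjoint family. Ladders on
different ordinals have finite intersection, so the family $\hcal$ of
all the chosen ladders is almost disjoint. It remains to show that every
$f:[\kappa]^r\to\theta$ has a rich restriction.

For $c<\theta$ let $T_c$ consist of the finite increasing sequences from
$\kappa$ such that $f$ takes the value $c$ on all $r$-element subsets of
their range.

\begin{claim}
For some $c$ there is a non-empty $S\subs T_c$ such that for every
$s\in S$ there are $\kappa$ many $\xi$ with $s^\frown\xi\in S$.
\end{claim}

Otherwise each $T_c$ is exhausted if we keep removing, by transfinite
recursion, the sequences that have fewer than $\kappa$ one-step
extensions left. Let $\rho_c(s)$ be the stage at which $s$ is removed.
There is a $\beta_c(s)<\kappa$ such that $\rho_c(s^\frown\xi)<\rho_c(s)$
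whenever $s^\frown\xi\in T_c$ and $\xi\ge\beta_c(s)$. Since $\kappa$ is
regular, there is a $Z\in[\kappa]^\kappa$ such that $\xi\ge\beta_c(s)$
whenever $\xi\in Z$, $c<\theta$, and $s\in T_c$ is a sequence from
$Z\cap\xi$. By the Erd\H os--Rado theorem, $Z$ includes a homogeneous set
of type $\omega$, say of color $c$. Then $\rho_c$ strictly decreases
along its finite initial segments, which is impossible.

\smallskip

Fix $s_\empt\in S$. Choose $\delta_0<\delta_1<\cdots$ below $\kappa$ such
that $s_\empt$ is a sequence from $\delta_0$ and, for every $s\in S$ that
is a sequence from $\delta_n$, there are $\lambda$ many
$\xi\in[\delta_n,\delta_{n+1})$ with $s^\frown\xi\in S$. By recursion on
$n$ choose, for $\sigma\in{}^n\lambda$ and $\alpha<\lambda$, pairwise
distinct ordinals $\xi_{\sigma^\frown\alpha}\in[\delta_n,\delta_{n+1})$ with
$$s_{\sigma^\frown\alpha}={s_\sigma}^\frown\xi_{\sigma^\frown\alpha}\in S.$$
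This is possible, as at each level we make $\lambda$ choices, each from
$\lambda$ candidates. The sets
$\{\xi_{\eta\restriction n}:0<n<\omega\}$, for $\eta\in{}^\omega\lambda$,
are $2^\lambda$ almost disjoint homogeneous ladders on
$\delta=\sup_n\delta_n$. So $f\restriction[\delta]^r$ is rich.
\end{proof}

\begin{theorem}\label{tm:binom}
$\chi\big(\{\binom nr:n<\omega\}\big)=\infty$ for every $1\le r<\omega$.
\end{theorem}

\begin{proof}
Given $\theta\ge\omega$, take $\hcal$ from lemma \ref{lm:ram} and put
$\acal=\{[H]^r:H\in\hcal\}$. Then $\chi(\acal)>\theta$, and
$|[H]^r\cap[H']^r|=\binom{|H\cap H'|}r$ for distinct $H,H'\in\hcal$.
\end{proof}

Under GCH the bound $N\le r$ in theorem \ref{tm:basis} is exact, too.
Indeed, for $r\ge1$ the system $\{[H]^r:H\in[\omega_r]^\omega\}$ is then
uncountably chromatic and has $\omega_r$ points, while only $O(m^{1/r})$
of its intersection sizes are at most $m$.

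\begin{problem}
Does $\chi(L)>\omega$ imply $\chi(L)=\infty$? What is $\chi(L)$ if $L$ is
the set of squares, or consists of $0$, $1$ and the primes?
\end{problem}

\parttitle{Part III. Sets of arbitrary cardinality}

\section{Extending partial colorings}

We cannot simply shrink uncountable members to countable ones, since
this may create one-point intersections. Instead we shall use the fact
that a system of countable sets can be colored in countable portions.

Let $\bcal$ be a system of countable sets of size at least $2$, in which
the intersection of any two members is finite and not of size $1$. A
partial function $f$ with values in $2$ is {\em good} for $\bcal$ if it
splits every member of $\bcal$ that meets $\dom(f)$. The following lemma
and its proof are a rearrangement of the argument presented in \cite{L}.
We include the proof because we need to prescribe one value.

\begin{lemma}\label{lm:loc}
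If $f$ is good for $\bcal$, $x\notin\dom(f)$ and $i<2$, then $f$ has a
good extension $g$ such that $g(x)=i$ and $\dom(g)\setm\dom(f)$ is
countable.
\end{lemma}

\begin{proof}
Discard the members that meet $\dom(f)$, as they are already split. For
the remaining system, again denoted by $\bcal$, it suffices to find a
countable good function whose domain contains $x$ and is included in
$\{x\}\cup\bigcup\bcal$. Its two colors may then be interchanged if
necessary.

If $x$ lies in no member, color $x$ alone. If $x$ lies in a member that
meets no other one, give two of its points, including $x$, different
colors. If $x$ lies in just one member $B$, and $B$ meets another member
in a point $y$, solve the problem for $y$. This splits $B$, so $x$ may be
added to the domain if it is not yet there. Thus we may assume that
$x\in B_0\cap B_1$ for distinct $B_0,B_1\in\bcal$. Pick
$x'\in B_0\cap B_1\setm\{x\}$.

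At step $n<\omega$ we give a single color to a countable set $J_n$ of
uncolored points, and assign to each $y\in J_n$ a {\em guard}
$G_y\in\bcal$. Steps $0$ and $1$ give $x$ color $0$ and guard $B_0$, and
$x'$ color $1$ and guard $B_1$. From then on we maintain the following.
\begin{enumerate}[(i)]
\item Right after $y$ is colored, it is the only point of its color in
$G_y$.
\item Every guard is split, and no member guards points of both colors.
\item Every $J_n$ is covered by finitely many guards of points of the
opposite color.
\end{enumerate}

We show that, for any colored point $y$, one step suffices to split all
members through $y$. Say $y$ has color $0$. By (ii) and (iii), the guard
of a point $z$ of color $0$ contains only finitely many points of color
$0$. By (i), those other than $z$ were colored later than $z$. Only
finitely many steps have been taken, so there is a finite set $F\ni y$
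of points of color $0$ that contains, with each $z$, all points of color
$0$ in $G_z$. Let $U$ be the set of uncolored points of
$\bigcup_{z\in F}G_z$.

Let $B\ni y$ be a member that is not yet split. It is not a guard, so
$B\cap U$ is finite. Take $z\in B\cap F$ colored as late as possible, and
$u\in B\cap G_z\setm\{z\}$. The point $u$ does not have color $0$, by the
choice of $z$, nor color $1$, as $B$ is not split. Hence
$B\cap U\ne\empt$.

As all these sets $B\cap U$ are finite, Zorn's lemma gives a minimal
$J\subs U$ that meets each of them. Give $J$ color $1$. By minimality,
for each $u\in J$ one of these members $B$ satisfies $B\cap J=\{u\}$, and
we let $G_u=B$. Conditions (i)--(iii) are preserved, and all members
through $y$ are now split.

Finally, we arrange that every point that gets colored serves as $y$ at
some step. The function obtained after $\omega$ steps is then good.
\end{proof}

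\section{Property B under GCH}

Hajnal, Juh\'asz and Shelah \cite{HJS} showed, from a supercompact
cardinal, that GCH is consistent with the existence of an almost
disjoint system of sets of size $\omega_1$ without property B; see also
\cite[Section 9]{HJSS}. By the next theorem, in every such example two
members meet in a single point.

\begin{theorem}\label{tm:gch}
Assume that $\mu^\omega=\mu$ for every cardinal $\mu$ of uncountable
cofinality. Then every system $\acal$ of infinite sets whose pairwise
intersections are finite and not of size $1$ has property B.
\end{theorem}

\begin{proof}
Let $\acal_1=\{A\in\acal:|A|\le\omega_1\}$. Call a non-empty finite set
$K$ {\em heavy} if it is the kernel of a $\Delta$-system of $\omega_2$
members of $\acal_1$. Then $|K|\ge2$. Moreover, if $|Z|\le\omega_1$ then
$\omega_2$ many $D\in\acal_1$ satisfy $D\cap Z=K\cap Z$. Taking
$Z\in\acal_1$, we see that no heavy set meets a member of $\acal_1$ in
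exactly one point. Taking $Z$ heavy, we then see that no two heavy sets
meet in exactly one point. So lemma \ref{lm:loc} applies to the system
$\bcal$ that consists of the heavy sets and the countable members of
$\acal$. From now on, good means good for $\bcal$.

Let $\ccal$ consist of the uncountable members of $\acal$ that have no
heavy subset. It suffices to split all members of $\bcal\cup\ccal$.

\begin{claim}\label{cl:deg}
Every point $x$ lies in at most $\omega_1$ members of $\ccal\cap\acal_1$.
\end{claim}

For each finite $K$ fix a maximal $\Delta$-system
$\dcal(K)\subs\acal_1$ with kernel $K$. Our assumption includes CH, so at
most $\omega_1$ members of $\acal$ have infinite intersection with a given
set of size $\omega_1$. Closing off in $\omega_1$ steps, we find $Y\ni x$
with $|Y|\le\omega_1$ such that
\begin{itemize}
\item $A\subs Y$ whenever $A\in\acal_1$ and $A\cap Y$ is infinite,
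\item $\cup\dcal(K)\subs Y$ whenever $K\subs Y$ is finite and
$|\dcal(K)|\le\omega_1$.
\end{itemize}
If $x\in A\in\acal_1$ and $A\not\subs Y$, then $K=A\cap Y$ is finite and
non-empty. It is heavy, since otherwise $A$ could be added to $\dcal(K)$.
So all members of $\ccal\cap\acal_1$ through $x$ are subsets of $Y$, and
there are at most $\omega_1$ of these.

\smallskip

For any set $Y$ put
$$\ccal(Y)=\{A\in\ccal:|A\cap Y|>\omega\}\cup
\{A\in\ccal\cap\acal_1:A\cap Y\ne\empt\}.$$
Then
\begin{equation}\label{eq:count}
|\ccal(Y)|\le|Y|+\omega_1.
\end{equation}
For the second family this is claim \ref{cl:deg}. For the first we count
as in \cite[Lemma 8.5]{HJSS}. An uncountable $Y$ is a countable union of
sets $Y_n$ whose cardinalities have uncountable cofinality. If
$A\cap Y$ is uncountable then some $A\cap Y_n$ is infinite, and for each
$n$ this happens for at most $|Y_n|^\omega=|Y_n|$ members $A$.

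Say that $Y$ {\em threatens} $A\in\ccal$ if either $|A\cap Y|\ge\omega_2$,
or $A\in\acal_1$ and $A\cap Y\ne\empt$. If $Y\cup Y'$ threatens $A$ then
so does $Y$ or $Y'$. An increasing union of countable sets has size at
most $\omega_1$. Therefore
\begin{itemize}
\item[$(\dagger)$] if the union of an increasing chain of sets $Y_\alpha$
threatens $A$, then $A\in\ccal(Y_\alpha)$ for some $\alpha$.
\end{itemize}
A good function $f$ is {\em safe} if it splits every member of $\ccal$
threatened by $\dom(f)$.

\begin{claim}\label{cl:safe}
Let $\mu\ge\omega_1$, let $f$ be safe, and let
$\dcal\in[\ccal]^{\le\mu}$. Then $f$ has a safe extension by at most $\mu$
points that splits all members of $\dcal$.
\end{claim}

We use induction on $\mu$. In both cases below we build a continuous
increasing chain $\langle f_\alpha:\alpha\le\mu\rangle$ of good functions
with $f_0=f$, and write $Y_\alpha=\dom(f_\alpha)\setm\dom(f)$.

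\medskip
\noindent{\bf Case 1:} $\mu=\omega_1$.

We keep $Y_\alpha$ countable for $\alpha<\omega_1$. If $A\in\ccal$ is not
split by $f_\alpha$, then it is not threatened by $\dom(f)$, so it has
uncountably many points outside $\dom(f_\alpha)$. Two applications of
lemma \ref{lm:loc} therefore give a good extension of $f_\alpha$ by
countably many points that splits $A$. By (\ref{eq:count}), suitable
bookkeeping lets us treat in this way every member of $\dcal$ and of
each $\ccal(Y_\alpha)$, $\alpha<\omega_1$. Then $f_{\omega_1}$ is safe by
$(\dagger)$.

\medskip
\noindent{\bf Case 2:} $\mu>\omega_1$.

We may assume that $\dcal=\{D_\alpha:\alpha<\mu\}$. We keep $f_\alpha$ safe
and $|Y_\alpha|\le|\alpha|+\omega_1$. To get $f_{\alpha+1}$, apply the
inductive hypothesis for $|\alpha|+\omega_1$ to $f_\alpha$ and
$\{D_\alpha\}\cup\ccal(Y_\alpha)$, as (\ref{eq:count}) allows. At limit
ordinals $\alpha\le\mu$, the function $f_\alpha$ is safe by $(\dagger)$.
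This proves the claim.

\medskip

The empty function is safe, so by claim \ref{cl:safe} some good function
splits all members of $\ccal$. By Zorn's lemma and lemma \ref{lm:loc}, it
extends to a good function defined on all of $\cup\acal$. This splits the
members of $\bcal$ as well.
\end{proof}

\begin{corollary}\label{cor:all}
Assume GCH, or just the hypothesis of theorem \ref{tm:gch}. Then the
following are equivalent for $L\subs\omega$.
\begin{enumerate}[$(1)$]
\item Every system of infinite sets whose pairwise intersections have
sizes in $L$ has property B.
\item Every $L$-system has finite chromatic number.
\item $L$ is finite or $\{0,1\}\not\subs L$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by theorem \ref{tm:main}.
Assume (3). If $L$ is finite, shrink each member to a countably infinite
set and apply Miller's theorem. If $0\notin L$ use theorem \ref{tm:int},
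and if $1\notin L$ use theorem \ref{tm:gch}.
\end{proof}

\begin{problem}
Is the conclusion of theorem \ref{tm:gch} provable in ZFC? Is it
provable at least for $\acal\subs[\omega_1]^{\omega_1}$?
\end{problem}

\end{document}
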